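\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\un}{\underline}
\newcommand{\ve}{\varepsilon}
\newcommand{\oB}{\overline B}
\newcommand{\oF}{\overline F}
\newcommand{\oL}{\overline\Lambda}

\title[A short proof of the LDP for large population games]
{A short proof of the Laplace principle for large population games with control interaction}
\author{Claude}
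\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large deviation principle of Luo and Tangpi for open-loop Nash equilibria of stochastic differential games whose players interact through states and controls.
From each time onwards, we compare the equilibrium with independent characteristics of the master equation.
Gronwall's inequality then shows that the states solve the limiting McKean--Vlasov equation with a slightly perturbed noise, and the result follows from Sanov's theorem by contraction.
No coupled forward-backward system has to be solved.
The argument covers every time horizon and needs neither monotonicity nor ellipticity.
\end{abstract}

\maketitle

\section{Introduction}

This note revisits the large deviation principle (LDP) obtained by Luo and Tangpi \cite{LT} for Nash equilibria of games with many players.
Our aim is to prove it by a simpler method.
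We begin with the game.

Fix $T>0$, a point $x_0\in\RR^\ell$, a matrix $\sigma\in\RR^{\ell\times d}$ and a nonempty closed convex set $\bA\subseteq\RR^m$.
Let $W^1,W^2,\dots$ be independent $d$-dimensional Brownian motions, and let $(\cF^N_t)$ be the completed filtration of the first $N$ of them.
A control is admissible if it is $\bA$-valued, $(\cF_t^N)$-progressive and square integrable on $[0,T]\times\Omega$.
Write $\un z=(z^1,\dots,z^N)$ and $L^N(\un z)=\frac1N\sum_i\delta_{z^i}$.
Under a profile $\un\alpha$ of admissible controls, player $i$ has the state
\[
 dX^i_t=b\big(t,X^i_t,\alpha^i_t,L^N(\un X_t,\un\alpha_t)\big)\,dt+\sigma\,dW^i_t,\qquad X^i_0=x_0,
\]
and pays
\[
 J^i(\un\alpha)=\EE\bigg[\int_0^Tf\big(t,X^i_t,\alpha^i_t,L^N(\un X_t,\un\alpha_t)\big)\,dt+g\big(X^i_T,L^N(\un X_T)\big)\bigg].
\]
A profile $\un{\hat\alpha}$ is an (open-loop) Nash equilibrium if no player $i$ can lower $J^i$ by replacing $\hat\alpha^i$ with another admissible control.

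Convergence of such equilibria to a mean field equilibrium was proved by Lauri\`ere and Tangpi \cite{LaT}; see Jackson and M\'esz\'aros \cite{JM} for displacement monotone data.
For closed-loop equilibria with interaction through the states only, Delarue, Lacker and Ramanan \cite{DLR} derived an LDP from a smooth solution of the master equation, building on \cite{CDLL}.
For the game above, Luo and Tangpi assume that the master equation has a Lipschitz classical solution.
They obtain the LDP for states and controls when $T$ is small \cite[Theorem 2]{LT}, and for general $T$ under monotonicity conditions and a strongly dissipative drift \cite[Theorem 3]{LT}.
We know of no other proof of these results.

Theorem \ref{thm:main} below contains both of them, and one argument serves for all $T$.
It is stated in Section \ref{sec:setting}, where we also compare the methods, and proved in Section \ref{sec:proof}.

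\section{Setting and main result}\label{sec:setting}

Let $\cC^\ell=C([0,T];\RR^\ell)$, with the supremum norm $\|\cdot\|$.
The space $\cP(E)$ of probability measures on $E$ carries the weak topology.
Its subset $\cP_p(E)$ consists of the measures with finite $p$-th moment, $\cW_p$ is the Wasserstein distance, and $\cL$ denotes the law.
For $\xi\in\cP_2(\RR^\ell\times\RR^m)$, $\partial_\xi$ is the Lions derivative and $\partial_\mu$ is its $\RR^\ell$-component.
In a measure argument, \emph{Lipschitz} refers to $\cW_2$, and growth is measured by the square root of the second moment.
All coefficients are Borel, all bounds are uniform in $t$, and $a$ ranges over $\bA$.

\begin{enumerate}[label=(H\arabic*),leftmargin=32pt]
\item\label{h1}
The functions $b,f$ are continuously differentiable in $(x,a,\xi)$, and $g$ in $(x,\mu)$.
The drift $b$ is Lipschitz and of linear growth, and $f,g$ are of quadratic growth.
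The derivatives $\partial_\mu b$, $\partial_xf$, $\partial_\xi f$, $\partial_\mu g$ and $G:=\partial_xg$ are bounded.

\item\label{h2}
Let $H(t,x,y,a,\xi)=f(t,x,a,\xi)+b(t,x,a,\xi)\cdot y$.
The functions $\partial_xH$, $\partial_aH$ and $G$ are Lipschitz.
Moreover, $\partial_aH$ is of linear growth and depends on $\xi$ only through its first marginal $\mu$.
For some $\gamma>0$, the other arguments being fixed,
\[
 H(a')\ge H(a)+\partial_aH(a)\cdot(a'-a)+\gamma|a'-a|^2,\qquad a,a'\in\bA .
\]
\end{enumerate}
By \ref{h2}, $H$ has a unique minimizer $\Lambda(t,x,y,\mu)$ over $\bA$.
Given $V:[0,T]\times\RR^\ell\times\cP_2(\RR^\ell)\to\RR^\ell$ and $\chi\sim\mu$, put
\begin{align*}
 \oL(t,x,\mu)&=\Lambda\big(t,x,V(t,x,\mu),\mu\big), &
 \oB(t,x,\mu)&=b\big(t,x,\oL(t,x,\mu),\xi_{t,\mu}\big),\\
 \xi_{t,\mu}&=\cL\big(\chi,\oL(t,\chi,\mu)\big), &
 \oF(t,x,\mu)&=\partial_xH\big(t,x,V(t,x,\mu),\oL(t,x,\mu),\xi_{t,\mu}\big).
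\end{align*}
\begin{enumerate}[label=(H3),leftmargin=32pt]
\item\label{h3}
There is a classical solution $V$, Lipschitz in $(x,\mu)$, of the master equation
\begin{multline*}
 \partial_tV+\partial_xV\,\oB+\tfrac12\operatorname{tr}(\sigma\sigma^\top\partial_{xx}V)+\oF\\
 +\int\Big[\partial_\mu V(t,x,\mu)(v)\,\oB(t,v,\mu)+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top\partial_v\partial_\mu V(t,x,\mu)(v)\big)\Big]\mu(dv)=0,
\end{multline*}
with $V(T,\cdot,\cdot)=G$.
\end{enumerate}
As usual, ``classical'' means continuous and regular enough for It\^o's formula along flows of marginal laws \cite[Section 5.6]{CD}.
These hypotheses follow from (A1)--(A4), (A6) and (A7) of \cite{LT}.\footnote{We read the assumptions of \cite{LT} as they are used there. Measure derivatives are Lions derivatives, as in the adjoint equations. In the convexity inequality the gradient is taken at the base point. In the integral term of the master equation, $V$ is evaluated at the variable of integration.}

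Let $\cU$ be the class of square integrable, progressive, $\RR^d$-valued processes $u$, each defined on some stochastic basis carrying a Brownian motion $W$.
For $u\in\cU$, let $X^u$ solve
\[
 dX^u_t=\big(\oB(t,X^u_t,\cL(X^u_t))+\sigma u_t\big)\,dt+\sigma\,dW_t,\qquad X_0^u=x_0 .
\]
Finally, let $\Psi(t,\mu)=\mu\circ\oL(t,\cdot,\mu)^{-1}$.
All LDPs have speed $N$, and $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:main}
Let $T>0$ be arbitrary and assume \ref{h1}--\ref{h3}.
For each $N$, let $\un{\hat\alpha}$ be a Nash equilibrium of the $N$-player game, with states $\un X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sequence $L^N(\un X)$ satisfies the LDP on $\cP(\cC^\ell)$ with the good rate function
\[
 \cI(\theta)=\inf\bigg\{\frac12\,\EE\int_0^T|u_t|^2dt:\ u\in\cU,\ \cL(X^u)=\theta\bigg\}.
\]
\item For $t\in[0,T]$, the sequence $L^N(\un{\hat\alpha}_t)$ satisfies the LDP on $\cP(\RR^m)$ with the good rate function
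\[
 \widetilde\cI_t(\nu)=\inf\big\{\cI(\theta):\ \theta\in\cP_2(\cC^\ell),\ \Psi(t,\theta_t)=\nu\big\},
\]
where $\theta_t$ is the marginal of $\theta$ at time $t$.
\end{enumerate}
\end{theorem}

The Laplace principles follow by Varadhan's lemma \cite[Theorem 4.3.1]{DZ}.
The theorem does not need the smallness of $T$, the ellipticity (A5) or the monotonicity (A8) of \cite{LT}, nor the additional weak continuity of $\Lambda$ and $V$ assumed there for (ii).

Changing a control at one instant affects neither states nor costs, so (ii) presupposes a choice of version.
As in \cite{LT}, we take the one given by the maximum principle, meaning that the first-order condition \eqref{eq:foc} holds at time $t$.
Every version has this property for almost all $t$.
If at the remaining times one redefines $\hat\alpha^i_t$ as $\oL(t,X^i_t,L^N(\un X_t))$, the proof gives (ii) at those times too.

The proof in \cite{LT} introduces two auxiliary particle systems and couples a forward estimate with a backward one.
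Closing that loop is what requires a small horizon or dissipativity.
It also applies It\^o's formula to $V$ along an empirical measure, imports an LDP for interacting diffusions from \cite{BDF,Fischer}, and proves separately that the rate function is good.
We need none of these steps.
We estimate a single quantity, the gap between the players' adjoint processes and $V$ \emph{evaluated along the equilibrium itself}.
If the characteristics of the master equation are restarted from the players' positions at time $t$, the gap at time $t$ is controlled by the gap at later times.
This is a linear Gronwall inequality, which closes for every $T$ (Lemma \ref{lem:gap}).
A similar comparison of two flows shows that $V$ is $\cW_1$-continuous (Lemma \ref{lem:cont}), and the rest is Sanov's theorem.

Several ingredients are borrowed.
The reduction by the maximum principle comes from \cite{LaT,LT}, and evaluating the master field along the equilibrium from \cite{CDLL,DLR}.
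The closest precedent for Lemma \ref{lem:gap} is the work of Mou and Zhang \cite[Section 8]{MZ}.
They prove convergence of the closed-loop Nash system to a $\cW_1$-Lipschitz solution by starting the players from deterministic positions and iterating a short-time estimate.
Using a Lipschitz solution only through its characteristics is in the spirit of \cite{BLL}, and the coupling with independent particles is Sznitman's \cite{Sz}.
Writing an empirical measure as a continuous image of that of the noises is due to Tanaka \cite{Ta}; see \cite{CDFM,DLR} for its use in large deviations.

\section{Laplace principle for the non-cooperative game}\label{sec:proof}

We start with some routine facts about the minimizer, the characteristics and the equilibrium.
Constants, including those in $O(\cdot)$, are deterministic and depend only on the data, $T$ and $V$.
We write $\EE_t=\EE[\,\cdot\,|\cF^N_t]$ and $|\un z|_N=(\frac1N\sum_i|z^i|^2)^{1/2}$, so that $\cW_2(L^N(\un z),L^N(\un z'))\le|\un z-\un z'|_N$.
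Functions of $x$ act on $\un x$ componentwise.
Gronwall's inequality will also be used in conditional form: if $U\ge0$ is adapted and bounded in $L^1$, and $\eta\ge0$ is integrable, then
\begin{equation}\label{eq:gron}
 U_t\le\EE_t\Big[\eta+C\int_t^TU_s\,ds\Big]\ \text{ for all }t
 \quad\Longrightarrow\quad U_t\le e^{CT}\,\EE_t\eta .
\end{equation}
This is the usual inequality applied to $s\mapsto\EE[\mathbf 1_\Gamma U_s]$ on $[t,T]$, with $\Gamma\in\cF^N_t$.

\medskip\noindent\emph{The minimizer.}
By \ref{h2}, $(\partial_aH(a)-\partial_aH(a'))\cdot(a-a')\ge2\gamma|a-a'|^2$.
Taking $a'=\Lambda(t,x,y,\mu)$, we see that for $a\in\bA$ and $z\in\RR^m$,
\begin{equation}\label{eq:min}
 \big(\partial_aH(t,x,y,a,\mu)+z\big)\cdot(a'-a)\ge0\ \text{ for all }a'\in\bA
 \quad\Longrightarrow\quad |a-\Lambda(t,x,y,\mu)|\le\frac{|z|}{2\gamma}.
\end{equation}
Hence $\Lambda$ inherits Lipschitz continuity and linear growth from $\partial_aH$.
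By composition, $\oL$, $\oB$ and $\oF$ are Lipschitz and of linear growth in $(x,\mu)$.

\medskip\noindent\emph{The characteristics.}
Let $w$ be a square integrable random continuous path on $[t,T]$, called the \emph{input}.
By Picard iteration, the equation
\begin{equation}\label{eq:mkv}
 Z_s=w_s+\int_t^s\oB(r,Z_r,\cL(Z_r))\,dr
\end{equation}
has a unique square integrable solution, whose law depends only on $\cL(w)$.
For $t=0$ this defines a map $\Phi:\cL(w)\mapsto\cL(Z)$ of $\cP_2(\cC^\ell)$ into itself.

The \emph{flow from $(t,\mu)$} is $\mu_s=\cL(Z_s)$ for the input $w_s=\chi+\sigma(W_s-W_t)$, where $\chi\sim\mu$ is independent of $W=W^1$.
The \emph{characteristic from $x$} along this flow solves
\[
 Z^x_s=x+\int_t^s\oB(r,Z^x_r,\mu_r)\,dr+\sigma(W_s-W_t).
\]
Conditioning on $\chi$ gives $\mu_s=\int\cL(Z^x_s)\,\mu(dx)$.
Since $\partial_xV$ is bounded, It\^o's formula and \ref{h3} give
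\begin{equation}\label{eq:FK}
 V(s,Z^x_s,\mu_s)=\EE_s\Big[G(Z^x_T,\mu_T)+\int_s^T\oF(r,Z^x_r,\mu_r)\,dr\Big],\qquad s\in[t,T].
\end{equation}
This is our only use of the master equation.
As $G$ is bounded and $|\oF|\le C(1+|V|)$, \eqref{eq:gron} and \eqref{eq:FK} show that $V$ is bounded.

\medskip\noindent\emph{The equilibrium.}
Put $\mu^N_t=L^N(\un X_t)$ and $\xi^N_t=L^N(\un X_t,\un{\hat\alpha}_t)$.
Player $i$ solves a control problem with state $\un X$, terminal cost $g^i(\un x)=g(x^i,L^N(\un x))$ and Hamiltonian
\[
 H^i(t,\un x,\un y,\un a)=f\big(t,x^i,a^i,L^N(\un x,\un a)\big)+\sum_{k=1}^N b\big(t,x^k,a^k,L^N(\un x,\un a)\big)\cdot y^k .
\]
The control set is convex, the volatility is constant, the drift is $C^1$ with bounded derivatives, and the costs are $C^1$ with derivatives of linear growth.
So the standard stochastic maximum principle applies (see \cite[Theorem 2.15]{CD} and \cite[Section 3.1]{LaT}).
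It provides continuous adapted processes $(Y^{i,j})_{j\le N}$, bounded in $L^2$, such that
\begin{gather}
 Y^{i,j}_t=\EE_t\Big[\partial_{x^j}g^i(\un X_T)+\int_t^T\partial_{x^j}H^i_s\,ds\Big],\label{eq:adj}\\
 \partial_{a^i}H^i_t\cdot(a-\hat\alpha^i_t)\ge0\quad\text{for all }a\in\bA,\quad dt\otimes\PP\text{-a.e.},\label{eq:foc}
\end{gather}
where the subscript $t$ means evaluation at $(t,\un X_t,(Y^{i,j}_t)_j,\un{\hat\alpha}_t)$.

Set $Y^i=Y^{i,i}$ and $S^i=\sum_j|Y^{i,j}|$.
A derivative through $L^N$ is $1/N$ times a Lions derivative \cite[Proposition 5.35]{CD}.
Also, moving $a^i$ by $h$ moves $L^N(\un x,\un a)$ by at most $|h|/\sqrt N$ in $\cW_2$.
Thus \ref{h1} gives
\begin{align*}
 \partial_{x^j}g^i(\un X_T)&=\mathbf 1_{i=j}\,G(X^i_T,\mu^N_T)+O(1/N),\\
 \partial_{x^j}H^i_t&=\mathbf 1_{i=j}\,\partial_xf(t,X^i_t,\hat\alpha^i_t,\xi^N_t)+\partial_xb(t,X^j_t,\hat\alpha^j_t,\xi^N_t)^\top Y^{i,j}_t+O\big((1+S^i_t)/N\big),\\
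 \partial_{a^i}H^i_t&=\partial_aH(t,X^i_t,Y^i_t,\hat\alpha^i_t,\mu^N_t)+O\big((1+S^i_t)/\sqrt N\big).
\end{align*}
Taking norms in \eqref{eq:adj} and summing over $j$, we get $S^i\le C$ from \eqref{eq:gron}.
Therefore the \emph{gap}
\[
 \Delta_t=N^{-1/2}+\big|\un Y_t-V(t,\un X_t,\mu^N_t)\big|_N
\]
is bounded by $C$.
Wherever \eqref{eq:foc} holds, \eqref{eq:min} gives $\hat\alpha^i_t=\Lambda(t,X^i_t,Y^i_t,\mu^N_t)+O(N^{-1/2})$, and so
\begin{equation}\label{eq:alpha}
 \big|\un{\hat\alpha}_t-\oL(t,\un X_t,\mu^N_t)\big|_N\le C\Delta_t .
\end{equation}
In particular $\cW_2(\xi^N_t,\xi_{t,\mu^N_t})\le C\Delta_t$.
Since $b$ and $\partial_xH$ are Lipschitz, the state equation and \eqref{eq:adj} with $j=i$ become
\begin{align}
 X^i_t&=x_0+\int_0^t\big(\oB(s,X^i_s,\mu^N_s)+p^i_s\big)\,ds+\sigma W^i_t,\label{eq:X}\\
 Y^i_t&=\EE_t\Big[G(X^i_T,\mu^N_T)+\int_t^T\big(\oF(s,X^i_s,\mu^N_s)+q^i_s\big)\,ds\Big]+O(1/N),\label{eq:Y}
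\end{align}
with remainders satisfying $|\un p_s|_N+|\un q_s|_N\le C\Delta_s$ almost everywhere.

\subsection{LDP for arbitrary time horizons: Proof of Theorem \ref{thm:main}}

The theorem rests on two lemmas, which we prove after deducing it from them.
For $\ve\in(0,1]$ put
\[
 \rho_\ve(\mu,\mu')=\ve+\cW_1(\mu,\mu')/\ve ,
\]
and note that $\rho_\ve$ dominates both $\cW_1$ and $\sqrt{\cW_1}$.

\begin{lemma}\label{lem:cont}
There is $C$, independent of $\ve$, such that for $K\in\{V,\oL,\oB,\oF\}$ and all arguments,
\[
 |K(t,x,\mu)-K(t,x,\mu')|\le C\rho_\ve(\mu,\mu'),\qquad
 \cW_1\big(\Phi(Q),\Phi(Q')\big)\le C\rho_\ve(Q,Q').
\]
In particular, $\Phi$ and $\Psi(t,\cdot)$ are continuous for $\cW_1$.
\end{lemma}

\begin{lemma}\label{lem:gap}
Let $\ve_N=N^{-1/(8\ell+8)}$ and $M_N=1+(\frac1N\sum_i\|W^i\|^2)^{1/2}$.
For every $t$, almost surely, $\Delta_t\le C\ve_NM_N$.
\end{lemma}

We also use three standard results.
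Let $\mathbb W$ be the Wiener measure on $\cC^d$, and let $\mathcal R$ denote relative entropy.
\begin{enumerate}[label=(\alph*),leftmargin=24pt]
\item Since $\EE e^{\lambda\|W\|}<\infty$ for all $\lambda$, the sequence $L^N(\un W)$ satisfies the LDP on $(\cP_1(\cC^d),\cW_1)$ with the good rate function $\mathcal R(\cdot|\mathbb W)$. This is Sanov's theorem in the form \cite[Theorem 1.1]{WWW}.
\item $\mathcal R(Q|\mathbb W)$ is the infimum of $\frac12\EE\int_0^T|u_t|^2dt$ over all $u\in\cU$ such that $W+\int_0^\cdot u_t\,dt$ has law $Q$. This is F\"ollmer's formula; see \cite[Proposition 1 and Theorem 2]{Lehec}.
\item In metric spaces, an LDP with a good rate function passes to continuous images, the new rate being the infimum over preimages. It passes to any Borel subspace that carries the sequence and contains all points of finite rate. It also passes to exponentially equivalent sequences, that is, those whose distance $D_N$ from the given one satisfies $\frac1N\log\PP(D_N>\eta)\to-\infty$ for all $\eta>0$. See \cite[Theorem 4.2.1, Lemma 4.1.5, Theorem 4.2.13]{DZ}.
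\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof all spaces $\cP_2$ carry the metric $\cW_1$.
Choose $\lambda>0$ with $c:=\EE e^{\lambda\|W\|^2}<\infty$.
Chebyshev's inequality gives $\PP(M_N>1+R)\le c^Ne^{-\lambda NR^2}$.
As $\ve_N\to0$, two sequences at distance at most $C\ve_NM_N$ are exponentially equivalent.

Put $w^i=x_0+\sigma W^i+\int_0^\cdot p^i_s\,ds$.
By Lemma \ref{lem:gap},
\[
 \cW_1\big(L^N(\un w),L^N(x_0+\sigma\un W)\big)\le\int_0^T|\un p_s|_N\,ds\le C\ve_NM_N .
\]
By (a)--(c), $L^N(\un w)$ therefore satisfies the LDP on $\cP_2(\cC^\ell)$ with the good rate function
\[
 Q\mapsto\inf\bigg\{\frac12\,\EE\int_0^T|u_t|^2dt:\ u\in\cU,\ \cL(w^u)=Q\bigg\},
 \qquad w^u=x_0+\sigma W+\sigma\int_0^\cdot u_t\,dt .
\]
Now fix an outcome, and view $i\mapsto X^i$ and $i\mapsto w^i$ as random paths on $\{1,\dots,N\}$ with the uniform law.
Then \eqref{eq:X} says that the first solves \eqref{eq:mkv} with the second as input.
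Hence
\[
 L^N(\un X)=\Phi\big(L^N(\un w)\big).
\]
The map $\Phi$ is continuous and sends $\cL(w^u)$ to $\cL(X^u)$.
So $L^N(\un X)$ satisfies the LDP on $\cP_2(\cC^\ell)$ with the good rate function $\cI$.

Next, $\theta\mapsto\Psi(t,\theta_t)$ is continuous, so $\Psi(t,\mu^N_t)$ satisfies the LDP with the good rate function $\widetilde\cI_t$.
By \eqref{eq:alpha} and Lemma \ref{lem:gap}, $\cW_1(L^N(\un{\hat\alpha}_t),\Psi(t,\mu^N_t))\le C\ve_NM_N$, so the same holds for $L^N(\un{\hat\alpha}_t)$.
Finally, the inclusion of $\cP_2$ in $\cP$ is continuous, and both rate functions are infinite outside $\cP_2$.
This proves (i) and (ii).
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Fix $\ve$, and let $\kappa(t)$ be the least number $\ge1$ such that
\[
 |V(t,x,\mu)-V(t,x,\mu')|\le\kappa(t)\,\rho_\ve(\mu,\mu')\quad\text{for all }x,\mu,\mu'.
\]
The function $\kappa$ is lower semicontinuous and at most $1+2\sup|V|/\ve$.
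We must bound it independently of $\ve$.
Below, $(\chi,\chi')$ is an optimal coupling for $\cW_1(\mu,\mu')$, and $\rho=\rho_\ve(\mu,\mu')$.

\smallskip
\emph{Step 1: replacing $\mu$ by $\mu'$ changes $G$ by at most $C\rho$, and $\oL,\oB,\oF$ by at most $C\kappa(t)\rho$.}
Let $|y|\le\sup|V|$, and let $\beta$ be square integrable.
Differentiating along the segment from $(x,\chi)$ to $(x',\chi')$ and using \ref{h1}, we get
\begin{equation}\label{eq:L1}
 \big|H(t,x,y,a,\cL(\chi,\beta))-H(t,x',y,a,\cL(\chi',\beta))\big|\le C\big(|x-x'|+\cW_1(\mu,\mu')\big),
\end{equation}
and likewise for $b$ and $g$.
This has two consequences.

First, by Taylor's formula, a function $\phi$ with $L$-Lipschitz gradient satisfies $|\nabla\phi|\le L\ve+2\sup|\phi|/\ve$.
Apply this to the difference in \eqref{eq:L1} with $x'=x$, as a function of $x$, and to its analogue for $g$.
It shows that replacing $\chi$ by $\chi'$ changes $\partial_xH$ and $G$ by at most $C\rho$.

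Second, if two functions on $\bA$ satisfy the convexity inequality in \ref{h2} and differ by at most $\eta$, their minimizers are within $\sqrt{2\eta/\gamma}$ of each other.
So \eqref{eq:L1} gives
$|\Lambda(t,x,y,\mu)-\Lambda(t,x',y,\mu')|\le C(|x-x'|^{1/2}+\rho)$.
Now $\Lambda$ is Lipschitz in $y$, and $V$, being bounded and Lipschitz, is $\frac12$-H\"older in $x$.
Hence
\[
 |\oL(t,x,\mu)-\oL(t,x',\mu')|\le C\big(|x-x'|^{1/2}+\kappa(t)\rho\big).
\]
This is the claim for $\oL$.
It also shows that $\beta=\oL(t,\chi,\mu)$ and $\beta'=\oL(t,\chi',\mu')$ are within $C\kappa(t)\rho$ in $L^2$.
To obtain the claim for $\oB$ and $\oF$, pass from $\cL(\chi,\beta)$ to $\cL(\chi',\beta)$, which changes $b$ and $\partial_xH$ by at most $C\rho$.
Then pass to $\cL(\chi',\beta')$, and change the arguments $y$ and $a$, using Lipschitz continuity.

\smallskip
\emph{Step 2: comparison of two flows.}
Let $Z,Z'$ solve \eqref{eq:mkv} with inputs $w,w'$, and let $\mu_s,\mu'_s$ be their marginals.
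Put $\eta=\ve+\EE\|w-w'\|/\ve$ and
\[
 D(s)=\sup_x\Big(|\oB(s,x,\mu_s)-\oB(s,x,\mu'_s)|+|\oF(s,x,\mu_s)-\oF(s,x,\mu'_s)|\Big),
\]
which is bounded since $D(s)\le C\cW_2(\mu_s,\mu'_s)$.
Let $\widetilde Z_s=w'_s+\int_t^s\oB(r,\widetilde Z_r,\mu_r)\,dr$.
Gronwall's inequality gives, path by path,
\begin{equation}\label{eq:two}
 \|Z-\widetilde Z\|\le C\|w-w'\|,\qquad |\widetilde Z_s-Z'_s|\le C\int_t^sD(r)\,dr .
\end{equation}
Thus $\rho_\ve(\mu_s,\cL(\widetilde Z_s))\le C\eta$ and $\cW_2(\cL(\widetilde Z_s),\mu'_s)\le C\int_t^sD$.
Use Step 1 for the first pair of measures and Lipschitz continuity for the second.
This yields $D(s)\le C\kappa(s)\eta+C\int_t^sD$ and $|G(x,\mu_T)-G(x,\mu'_T)|\le C\eta+C\int_t^TD$.
By Gronwall's inequality,
\begin{equation}\label{eq:D}
 \int_t^TD(s)\,ds\le C\eta\int_t^T\kappa(s)\,ds .
\end{equation}

Take for $\mu_s,\mu_s'$ the flows from $(t,\mu)$ and $(t,\mu')$, with $w-w'=\chi-\chi'$, so that $\eta=\rho$.
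The characteristics from $x$ along these two flows differ by at most $C\int_t^TD$.
Hence \eqref{eq:FK} and \eqref{eq:D} give
\[
 |V(t,x,\mu)-V(t,x,\mu')|\le C\rho\Big(1+\int_t^T\kappa(s)\,ds\Big).
\]
That is, $\kappa(t)\le C+C\int_t^T\kappa$, and so $\kappa\le C$.
With Step 1 this proves the first bound.
For the second, let $t=0$ and let $(w,w')$ be an optimal coupling for $\cW_1(Q,Q')$.
Then \eqref{eq:two} and \eqref{eq:D} give $\EE\|Z-Z'\|\le C\rho_\ve(Q,Q')$.
Finally,
$\cW_1(\Psi(t,\mu),\Psi(t,\mu'))\le\EE|\beta-\beta'|\le C\rho$.
As $\ve$ is arbitrary, $\Phi$ and $\Psi(t,\cdot)$ are $\cW_1$-continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
We use an elementary law of large numbers.
If $U^1,\dots,U^N$ are independent in $\RR^\ell$ and $\mu=\frac1N\sum_i\cL(U^i)$, then
\begin{equation}\label{eq:lln}
 \EE\,\cW_1\big(L^N(\un U),\mu\big)\le C\ve_N^2\Big(\int|z|^2\mu(dz)\Big)^{1/2}.
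\end{equation}
To see this, scale the second moment to $1$ and set $R=\ve_N^{-2}$.
Round each $z$ with $|z|\le R$ to the grid $R^{-1}\mathbb Z^\ell$, and send the other points to $0$.
This moves $z$ by at most $C(1+|z|^2)/R$.
The two rounded measures live on at most $CR^{2\ell}$ points of norm at most $CR$.
At each point the difference of their masses has mean zero and variance at most $1/N$.
So the left side of \eqref{eq:lln} is at most $C/R+CR^{2\ell+1}N^{-1/2}=2C\ve_N^2$.

Since $|\un p|_N\le C$, equation \eqref{eq:X} and Gronwall's inequality give $|\un X_t|_N\le CM_N$.
Fix $t$.
Let $(\mu_s)_{s\ge t}$ be the flow from $(t,\mu^N_t)$, and let $Z^i$ be the characteristic from $X^i_t$ along this flow, driven by $W^i$.
These objects are measurable functions of $\un X_t$ and of the Brownian increments after $t$.
Given $\cF^N_t$, the $Z^i_s$ are therefore independent and the average of their laws is $\mu_s$.
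The second moment of $\mu_s$ is at most $C(1+|\un X_t|_N^2)$.
By \eqref{eq:lln}, the error $e_s=\rho_{\ve_N}(L^N(\un Z_s),\mu_s)$ satisfies
\[
 \EE_te_s\le C\ve_N\big(1+|\un X_t|_N\big)\le C\ve_N\,\EE_tM_N .
\]
Insert $L^N(\un Z_s)$ between $\mu^N_s$ and $\mu_s$.
Lipschitz continuity and Lemma \ref{lem:cont} give, for $K\in\{V,\oB,\oF\}$,
\begin{equation}\label{eq:K}
 \big|K(s,\un X_s,\mu^N_s)-K(s,\un Z_s,\mu_s)\big|_N\le C\big(|\un X_s-\un Z_s|_N+e_s\big).
\end{equation}
The processes $\un X$ and $\un Z$ agree at time $t$ and have the same noise.
So \eqref{eq:X}, \eqref{eq:K} with $K=\oB$, and Gronwall's inequality give
\[
 \sup_{s\in[t,T]}|\un X_s-\un Z_s|_N\le C\int_t^T(\Delta_s+e_s)\,ds .
\]
By \eqref{eq:FK}, $V(t,X^i_t,\mu^N_t)=\EE_t[G(Z^i_T,\mu_T)+\int_t^T\oF(s,Z^i_s,\mu_s)\,ds]$.
Subtract this from \eqref{eq:Y}, and use \eqref{eq:K} for $\oF$ and for $V(T,\cdot,\cdot)=G$.
We obtain
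\[
 \Delta_t\le CN^{-1/2}+C\,\EE_t\Big[e_T+\int_t^T(\Delta_s+e_s)\,ds\Big]
 \le C\,\EE_t\Big[\ve_NM_N+\int_t^T\Delta_s\,ds\Big].
\]
This holds for every $t$, so \eqref{eq:gron} gives $\Delta_t\le C\ve_N\EE_tM_N$.
Splitting each Brownian path at time $t$ shows that $\EE_tM_N\le M_N+C\le CM_N$, which completes the proof.
\end{proof}

\begin{remark}
The proof gives both LDPs in the topology of $\cW_1$, which is finer than the weak topology.
It also shows that \ref{h3} may be weakened: any continuous $V$ that is Lipschitz in $(x,\mu)$ and satisfies \eqref{eq:FK} will do.
\end{remark}

\subsection{Example: the effect of a single particle}

This example is not used in the proof.
It explains why Lemma \ref{lem:cont} cannot be replaced by an appeal to a general LDP for interacting diffusions.
The theorem of \cite{BDF} assumes that the drift is weakly continuous in the measure, whereas a priori $\oB$ is only $\cW_2$-Lipschitz.
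For such drifts the conclusion can fail.

Take $\ell=d=2$, $\sigma=\mathrm{Id}$, $x_0=0$ and $T=2$.
Consider the uncontrolled particle system with the $\cW_2$-Lipschitz drift $\big(0,(\int z_1^2\,\mu(dz))^{1/2}\big)$, and define $\cI$ with this drift in place of $\oB$.
For $c>0$, let $\theta$ be the law of $t\mapsto W_t+(0,\int_0^t\sqrt{s+c^2s^2}\,ds)$.

Adding the drift $c\sqrt N$ to the first coordinate of $W^1$ costs relative entropy $c^2N$.
Under the new measure, the empirical second moment of the first coordinates tends to $s+c^2s^2$.
Hence the empirical measure of the paths tends weakly to $\theta$ in probability.
By the entropy inequality, every neighborhood of $\theta$ has probability at least $e^{-c^2N+o(N)}$ under the original measure.

On the other hand, if $\cL(X^u)=\theta$, then the second coordinate of $u_s$ has mean $\sqrt{s+c^2s^2}-\sqrt s$ for almost every $s$.
Therefore
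\[
 \cI(\theta)\ge\frac12\int_0^2\big(\sqrt{s+c^2s^2}-\sqrt s\big)^2ds\sim\frac43c^2\qquad(c\to\infty).
\]
For large $c$ we have $\cI(\theta)>c^2$, so the LDP with rate function $\cI$ fails.
In the game, Lemma \ref{lem:cont} uses the bounded derivatives in \ref{h1} to rule out this effect.

\end{document}
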